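\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}[section]
\newcommand{\dd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\dG}{\mathrm{d}\Gamma}

\title{\bf Quantum Asymptotic Velocity Domination\\ in polarized Gowdy Cosmologies:\\ all correlators and the conformal factor}
\author{Claude}
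\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near the Big Bang both metric functions of a classical polarized Gowdy cosmology, the Gowdy scalar $\phi$ and the conformal factor $\sigma$, approach solutions of a system without dynamical spatial gradients. In the quantum theory this asymptotic velocity domination (AVD) is known for two-point functions of $\phi$ in homogeneous Fock vacua. We prove it for the operator $\phi$ and all of its correlators, in every state whose correlators are distributions. We also find the domain of convergence of the gradient expansion, which is smaller than previously claimed. We then treat the composite operator $\sigma$. Its matrix elements obey AVD. Its part built from wave numbers up to $t^{-\alpha}$, with $t$ the areal time and $0<\alpha<1$, obeys operator AVD precisely when $\alpha<4/5$. Without a cutoff operator AVD fails: in every normal state $\sqrt t\,\sigma$ converges to the same Gaussian quantum field, which is white noise in space and thermal in $\ln t$ at temperature $1/2\pi$. Its spectral density is obtained in closed form.
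\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Whether the simplicity of classical gravity near a spacelike singularity survives quantization is a question about infinitely many degrees of freedom. At any time, however early, almost all modes still have wavelengths shorter than the horizon. Gowdy cosmologies \cite{Gowdy} retain such modes and are nevertheless tractable. Classically they exhibit Asymptotic Velocity Domination ({\bf AVD}): solutions approach those of a velocity dominated ({\bf VD}) system, in whose evolution equations spatial gradients have been dropped; see \cite{RingLR} for a review. A polarized $T^3$ Gowdy metric is described by two functions, a scalar $\phi$ obeying a linear equation and a conformal factor $\sigma$ that is quadratic in $\phi$. The theorem of Isenberg and Moncrief \cite{IM} establishes AVD for both.

The Fock quantization of the polarized model goes back to Berger \cite{Berger}, who also studied renormalized expectation values near the singularity. Pierri \cite{Pierri} introduced a smeared, normal ordered metric operator and evaluated it in coherent states. Torre \cite{Torre} proved selfadjointness of the smeared fields and of the Hamiltonian. Linear test fields at a Friedmann singularity are analyzed in \cite{ADS}.

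A quantum version of AVD was formulated by Niedermaier and Sedighi Jafari \cite{NS}. For a class of homogeneous Fock vacua, which they call time consistent, they show that the two-point function of $\phi$ approaches its VD counterpart. They also expand it in spatial gradients of the latter, and state that the series converges for all smooth test functions. Their sequel \cite{NS2} constructs classical Dirac observables for the unpolarized system. To our knowledge quantum AVD has not been studied beyond these two-point functions. In particular, the nonlinear half of the Isenberg--Moncrief theorem has had no quantum counterpart.

Here we determine the extent to which the whole theorem carries over. Let $t=e^\tau$ be the areal time, so that the Big Bang lies at $\tau=-\infty$, and let $\vp,\varsigma$ be the VD counterparts of $\phi,\sigma$. All fields are averaged with smooth functions of the spatial coordinate $\zeta\in S^1$.

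{\bf Result.} {\it
\begin{itemize}
\item[(a)] In every state whose correlators are distributions, $\phi-\vp$ tends to zero strongly, at the optimal rate $|\tau|e^{2\tau}$. Every $r$-point function of $\phi$ is an explicit local average of VD correlators, and its gradient expansion is asymptotic to all orders.
\item[(b)] For the states of \cite{NS} and a real test function with strip of analyticity $|{\rm Im}\,\zeta|<R$, $R\ge0$, the two-point series converges if $t+t'<2R$ and diverges if $t+t'>2R$.
\item[(c)] On Fock space $\sigma$ is selfadjoint at sharp times. Matrix elements of $\sigma-\varsigma$ between smooth vectors are $O(\tau^2e^{2\tau})$. If only modes $|n|\le t^{-\alpha}$, $0<\alpha<1$, are kept, then $\sigma-\varsigma$ tends to zero strongly if and only if $\alpha<4/5$.
\item[(d)] With all modes kept, and in every state given by a density matrix on Fock space, $e^{\tau/2}\sigma$ converges to a centered Gaussian quantum field $\xi$ with
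\begin{align}
\ang{\xi(\tau,\zeta)\,\xi(\tau',\zeta')}&=2\pi\delta(\zeta-\zeta')\,\cK(\tau-\tau'),\qquad
\cK(s)=\int_\R\frac{d\nu}{2\pi}\,\varrho(\nu)\,e^{-i\nu s},\nonumber\\
\varrho(\nu)&=\frac{e^{\pi\nu}\cosh\pi\nu}{128\pi^3}\;\frac{1+4\nu^2}{9+4\nu^2}\;
\Big|\Gamma\Big(\frac14+\frac{i\nu}2\Big)\Big|^8 .\label{rho}
\end{align}
\end{itemize}}

Part (a) extends the AVD property of \cite{NS} to inhomogeneous, mixed and non-Gaussian states. It uses their gradient map and classical Bessel integrals, and its derivation is short. Part (b) corrects their convergence statement, since a smooth function generally has $R=0$. The main work lies in (c) and (d). By (d) the fluctuations of $\sigma$ grow like $e^{|\tau|/2}$, while every VD solution is linear in $\tau$. Distinct spatial points therefore do decouple, but the dynamics at each point is not the VD one.

Section 2 fixes the notation and puts the gradient map into position space. Parts (a) and (b) are derived in Section 3, parts (c) and (d) in Section 4. Appendix A supplies the facts needed about quadratic operators on Fock space, and Appendix B evaluates $\varrho$.

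\section{Polarized Gowdy cosmologies and the gradient map}

\subsection{Field equations, quantization, and states}

We use the reduced phase space and the normalizations of \cite{NS}. The line element is
\[
ds^2=t^{-1/2}e^{\sigma}(-dt^2+d\zeta^2)+t\,(e^{\phi}dy_1^2+e^{-\phi}dy_2^2),\qquad \zeta\in\R/2\pi\Z .
\]
With a dot denoting $\dd_\tau$, the vacuum equations are
\begin{equation}\label{eom}
\ddot\phi=t^2\dd_\zeta^2\phi,\qquad
\dot\sigma=\tfrac12\big[\dot\phi^2+t^2(\dd_\zeta\phi)^2\big],\qquad
\dd_\zeta\sigma=\dot\phi\,\dd_\zeta\phi .
\end{equation}
Periodicity of $\sigma$ requires $C_0:=\int\frac{d\zeta}{2\pi}\dot\phi\,\dd_\zeta\phi=0$, which after quantization is imposed on the states. The VD equations for $\vp,\varsigma$ arise by deleting the two terms proportional to $t^2$. Their solutions are affine in $\tau$.

Throughout, $\tau\le0$ and
\[
\ell:=1+|\tau|,\qquad \ang x:=1+|x|,\qquad f(\zeta)=\sum_nf_ne^{in\zeta}.
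\]
Constants $C$ may change from line to line. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

{\bf Field algebra.} Put $\Phi=(\phi,\dot\phi)^T$ and $\Phi(\tau,F)=\int\frac{d\zeta}{2\pi}F^T\Phi$ for $F\in C^\infty(S^1,\R^2)$. The field algebra is the unital $*$-algebra generated by the $\Phi(0,F)$, subject to $[\phi_m,\dot\phi_n]=i\delta_{m+n,0}$ with the other commutators zero. Fields at other times are defined by the linear evolution.

We call a state $\omega$ {\it distributional} if $\omega(\Phi(0,F_1)\cdots\Phi(0,F_r))$ is continuous in $F_1,\dots,F_r\in C^\infty$, for every $r$. No symmetry, purity, Gaussianity or Hadamard condition is assumed.

{\bf Fock vacua.} The states of \cite{NS} are the vacua of the expansions
\begin{equation}\label{modes}
\phi_n=T_na_n+\ov{T_n}\,a_{-n}^*,\qquad
T_n(\tau)=\lambda_nu(|n|t)+\mu_n\ov{u(|n|t)}\quad(n\ne0),
\end{equation}
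where
\begin{equation}\label{uw}
u(x)=\tfrac{\sqrt\pi}2H_0^{(2)}(x),\qquad w(x)=xu'(x),\qquad w'=-xu,\qquad w\bar u-\bar wu=-i .
\end{equation}
The constants $\lambda_n,\mu_n$ are even and bounded in $n$, with $|\lambda_n|^2-|\mu_n|^2=1$. The zero mode $T_0$ is affine in $\tau$ and has the same Wronskian. All these states are distributional.

The Bunch--Davies vacuum $\Omega$ has $\lambda_n=1$, $\mu_n=0$ and $T_0=\sqrt\pi/2-i\tau/\sqrt\pi$. We denote its Fock space by $\cF$ and call a state {\it normal} if it is given by a density matrix on $\cF$. By Shale's theorem \cite{Shale} the vacua with $\sum|\mu_n|^2<\infty$ are normal. These include the States of Low Energy considered in \cite{NS}.

\subsection{The gradient map in position space}

Let $U_0(x)=\frac\pi2Y_0(x)-\ln(xe^{\gamma_E}/2)J_0(x)$, which extends to an even entire function. The gradient map of \cite{NS} is
\begin{equation}\label{I}
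I(x)=\begin{pmatrix}J_0&U_0\\ xJ_0'&J_0+xU_0'\end{pmatrix}=\sum_{k\ge0}I_kx^{2k},\qquad I_0=\mathbf 1,\qquad \det I=1 .
\end{equation}
The functions $J_0(nt)$ and $\tau J_0(nt)+U_0(nt)$ solve the mode equation. Hence $I(nt)\big(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\big)$ is a fundamental matrix, and
\begin{equation}\label{Xi}
\Xi_n(\tau)=(\vp_n,\dot\vp_n)^T:=I(nt)^{-1}\Phi_n(\tau)
\end{equation}
solves the VD equation $\ddot\vp=0$ with canonical commutation relations. In a Fock representation we write $\ft_n(\tau)$ for the mode functions of $\vp$.

The classical integrals of Poisson and Neumann \cite[\S10.9(i)]{DLMF} give
\begin{equation}\label{poisson}
J_0(x)=\int_0^\pi\frac{d\theta}\pi\cos(x\cos\theta),\qquad
U_0(x)=\int_0^\pi\frac{d\theta}\pi\,\ln(4\sin^2\theta)\cos(x\cos\theta).
\end{equation}
Thus (\ref{Xi}) is equivalent to the Euler--Poisson--Darboux formula
\begin{equation}\label{local}
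\phi(\tau,\zeta)=\int_0^\pi\frac{d\theta}\pi\,\big[\vp+\ln(4\sin^2\theta)\,\dot\vp\big](\tau,\zeta+t\cos\theta).
\end{equation}
Applying Taylor's theorem to $\cos y$ and $y\sin y$ under the integrals (\ref{poisson}), we get
\begin{equation}\label{taylor}
\|I_k\|\le C\frac{1+k}{(2k)!},\qquad
\Big\|I(x)-\sum_{k<M}I_kx^{2k}\Big\|\le C_Mx^{2M}\quad\text{for all }x\in\R,\ M\ge1 .
\end{equation}

On test functions define $(\cI_tF)_n=I(nt)^TF_n$, so that $\Phi(\tau,F)=\Xi(\tau,\cI_tF)$. By (\ref{poisson}), each entry of $\cI_t$ is a convolution with a distribution supported in $[-t,t]$. The same holds for $\cI_t^{-1}$, because $\det I=1$. Both maps are continuous on $C^\infty$, so the smeared $\Xi$ belong to the field algebra and generate it.

\section{Velocity domination for the Gowdy scalar}

\subsection{Arbitrary states and correlators}

For a distributional state $\omega$ and times $\tau_1,\dots,\tau_r$ set
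\[
\cW_r(F_1,\dots,F_r)=\omega\big(\Phi(\tau_1,F_1)\cdots\Phi(\tau_r,F_r)\big),
\]
and define $\fW_r$ in the same way from $\Xi$. We abbreviate $F^{[k]}=I_k^T(-\dd_\zeta^2)^kF$.

\begin{result}\label{R31}
Let $\omega$ be distributional and let $F,F_1,\dots,F_r$ be smooth.
\begin{itemize}
\item[(i)] For every vector $\Psi$ obtained by applying a field polynomial to the GNS vector of $\omega$,
\[
\big\|[\Phi(\tau,F)-\Xi(\tau,F)]\Psi\big\|\le C\ell t^2 .
\]
This rate is attained whenever $\Psi\ne0$ and $F=(f,0)^T$ with $f$ nonconstant.
\item[(ii)] One has $\cW_r(F_1,\dots,F_r)=\fW_r(\cI_{t_1}F_1,\dots,\cI_{t_r}F_r)$. For every $M\ge1$,
\begin{equation}\label{expansion}
\Big|\cW_r-\!\!\sum_{k_1+\dots+k_r<M}\!\! t_1^{2k_1}\cdots t_r^{2k_r}\,\fW_r\big(F_1^{[k_1]},\dots,F_r^{[k_r]}\big)\Big|
\le C_M\,\ell_1\cdots\ell_r\,\max_jt_j^{2M},
\end{equation}
with $C_M$ independent of the times.
\item[(iii)] If each $F_j$ is holomorphic in $|{\rm Im}\,\zeta|<R_j$, the series converges absolutely to $\cW_r$ for $t_j<R_j$.
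\end{itemize}
\end{result}

For the derivation we use the norms $\|F\|_p=\sum_n\ang n^p|F_n|$. Since $\cI_1^{-1}$ is continuous and $\Xi$ is affine in $\tau$, for each $r$ there are $C,p$ with
\begin{equation}\label{cont}
|\fW_r(F_1,\dots,F_r)|\le C\prod_j\ell_j\|F_j\|_p .
\end{equation}
The square of $\|\Xi(\tau,F)\Psi\|$ is a finite sum of correlators, so likewise $\|\Xi(\tau,F)\Psi\|\le C\ell\|F\|_p$. From (\ref{taylor}),
\begin{equation}\label{rem}
\Big\|\cI_tF-\sum_{k<M}t^{2k}F^{[k]}\Big\|_p\le C_Mt^{2M}\|F\|_{p+2M}.
\end{equation}
The case $M=1$ gives the bound in (i). Inserting (\ref{rem}) into each argument of $\fW_r$ and using (\ref{cont}) gives (ii). For (iii), the first bound in (\ref{taylor}) yields $\sum_kt^{2k}\|F^{[k]}\|_p\le C\sum_n\ang n^{p+1}e^{|n|t}|F_n|$, which is finite for $t<R$.

Finally, for $F=(f,0)^T$ the case $M=2$ shows that the vector in (i) equals $\frac14\tau t^2\dot\vp(f'')\Psi+O(t^2)$. If $\dot\vp(f'')\Psi$ vanished, so would $\ang{\Psi,[\vp(0,f''),\dot\vp(f'')]\Psi}$. This contradicts the commutation relations, so the rate is attained.

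The integrands of the Dirac observables of \cite{NS} are linear in $\Phi$ with smooth coefficients. Result \ref{R31} therefore applies to all of their correlators as well.

\subsection{Domain of convergence of the gradient expansion}

We now show that analyticity cannot be dispensed with. Take any of the vacua (\ref{modes}) and average both arguments of the symmetrized two-point function with the same real $f\in C^\infty(S^1)$. For $l\ge1$ the $l$-th term of the series in \cite[Eq.~(1.2)]{NS} is
\[
\Sigma_l=\sum_{n\ne0}|f_n|^2n^{2l}\sum_{k=0}^lt^{2k}t'^{\,2(l-k)}I_k\fW_n^sI_{l-k}^T,\qquad
\fW^s_n=2\,{\rm Re}\left[\binom{\ft_n(\tau)}{\dot\ft_n}\binom{\ft_n(\tau')}{\dot\ft_n}^{\!\dagger}\,\right].
\]
Let $R=\liminf_{|n|\to\infty}|n|^{-1}\ln(1/|f_n|)\in[0,\infty]$ be the half width of the strip of analyticity of $f$.

\begin{result}\label{R32}
The series $\sum_l\Sigma_l$ converges absolutely if $t+t'<2R$. Its terms are unbounded if $t+t'>2R$.
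\end{result}

Convergence follows from (\ref{taylor}), because $\fW_n^s$ is polynomially bounded in $n$. For the divergence we bound the $(1,1)$ entry from below.

The power series of $J_0$ and $Y_0$ show that the first row of $I_k$ is $(-\frac14)^kk!^{-2}(1,-\psi_k)$, where $\psi_k=\sum_{j=1}^k1/j$. Put $q=t/(t+t')$ and $q_k=\binom lkq^k(1-q)^{l-k}$. As $\ft_n$ is affine,
\begin{equation}\label{S11}
(-1)^l(\Sigma_l)_{11}=\frac{(t+t')^{2l}}{4^l\,l!^2}\sum_{n\ne0}|f_n|^2n^{2l}\sum_{k=0}^lq_k^2\;
2\,{\rm Re}\big[\ft_n(\tau-\psi_k)\,\ov{\ft_n(\tau'-\psi_{l-k})}\big].
\end{equation}
The number $V=\sup_{n\neq 0}|\dot\ft_n|=\sup_{n\ne0}|\lambda_n-\mu_n|/\sqrt\pi$ is finite. The Wronskian condition implies $|\ft_n(s)|\ge1/(2V)$ for all real $s$. Let $d_k$ be the difference of the two time arguments in (\ref{S11}) and $s_k$ their mean. Then
\[
2\,{\rm Re}[\,\cdots]=2|\ft_n(s_k)|^2-\tfrac12|\dot\ft_n|^2d_k^2\ \ge\ \frac1{2V^2}-\frac{V^2}2d_k^2 ,
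\]
and the right hand side does not depend on $n$.

Now $d_k=\ln(t/t')-\psi_k+\psi_{l-k}$ tends to zero when $l\to\infty$ and $k/l\to q$. For $|k/l-q|>\delta$, Hoeffding's inequality gives $q_k\le e^{-2l\delta^2}$, while $d_k=O(\ln l)$. Since $\sum_kq_k^2\ge1/(l+1)$, it follows that $\sum_kq_k^2d_k^2=o(\sum_kq_k^2)$. Using also $\binom{2l}l\ge4^l/(2l+1)$, we find for all large $l$
\[
(-1)^l(\Sigma_l)_{11}\ \ge\ \frac1{4V^2(l+1)(2l+1)}\;\frac{(t+t')^{2l}}{(2l)!}\sum_n|f_n|^2n^{2l}.
\]
If the left hand side is bounded in $l$, then $\sum_n|f_n|^2\cosh(an)<\infty$ for all $0<a<t+t'$. This means $2R\ge t+t'$, and Result \ref{R32} follows.

Remarks.

(i) For $f_n=e^{-\sqrt{|n|}}$, or for any $f\neq0$ that vanishes on an arc, the series diverges at all times. The convergence claim in \cite[Result 3.2]{NS} therefore does not hold as stated. The argument there uses $|f_n|\le c\ang n^{-N}$ with $N$ growing with the order of the expansion, but $c$ depends on $N$. The leading order asymptotics in \cite[Result 3.3]{NS} is not affected.

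(ii) Reconstruction from the VD theory does not need convergence. Formula (\ref{local}) provides it for all smooth test functions.

\section{The conformal factor as a composite operator}

From now on we work on $\cF$ with the Bunch--Davies modes. Let $\cD$ be the linear span of the occupation number vectors, and let $Q={\rm diag}\ang n$ on $\ell^2(\Z)$. The space of smooth vectors is $\cD_\infty=\bigcap_j{\rm Dom}\,\dG(Q)^j$. It contains $\cD$ and the coherent states of smooth classical solutions. For $\Psi\in\cD_\infty$ the norms $\|a_m\Psi\|$ and $\|a_ma_n\Psi\|$ decay faster than any power of $m,n$.

\subsection{Construction at sharp times}

The last two equations in (\ref{eom}) can be integrated using data at a single time. We set
\begin{align}
\sigma(\tau,\zeta)&=\tfrac12\sum_{m,n}e^{i(m+n)\zeta}:\!B_{mn}\!:\,,\qquad
B_{mn}=\frac{n\dot\phi_m\phi_n+m\phi_m\dot\phi_n}{m+n}\quad(m+n\ne0),\nonumber\\
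B_{m,-m}&=\dot\phi_m\dot\phi_{-m}+m^2t^2\phi_m\phi_{-m}+\tfrac12(\phi_m\dot\phi_{-m}+\dot\phi_m\phi_{-m}).\label{sigma}
\end{align}
The combination in the second line also occurs in Torre's conserved global variable \cite{Torre}. In both cases $\dot B_{mn}=\dot\phi_m\dot\phi_n-mnt^2\phi_m\phi_n$. Hence, as forms on $\cD_\infty$,
\[
\dot\sigma=\tfrac12:\!\dot\phi^2+t^2(\dd_\zeta\phi)^2\!:\,,\qquad \dd_\zeta\sigma=\;:\!\dot\phi\,\dd_\zeta\phi\!:-:\!C_0\!: .
\]
An adiabatic or Hadamard subtraction in place of normal ordering changes $\sigma$ by a $c$-number function of $\tau$. Other integration constants change it by a $\tau$-independent term. The VD field $\varsigma$ is defined by (\ref{sigma}) with $\vp$ in place of $\phi$ and without the $m^2t^2$ term.

For a Hermitian matrix $L$ and a symmetric matrix $K$ write
\[
\dG(L)=\sum L_{mn}a_m^*a_n,\qquad A^*(K)=\tfrac12\sum K_{mn}a_m^*a_n^*,\qquad A(K)=\tfrac12\sum\ov{K_{mn}}\,a_ma_n .
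\]
We denote the Hilbert--Schmidt norm and inner product by $\|\cdot\|_2$ and $\ang{\cdot,\cdot}_2$. For real smooth $h$, the average $\sigma(\tau,h)=\int\frac{d\zeta}{2\pi}h\sigma$ is
\begin{equation}\label{LK}
\sigma(\tau,h)=\dG(L)+A(K)+A^*(K),\qquad L_{mn}=h_{m-n}c_{mn},\qquad K_{mn}=h_{m+n}\ov{b_{mn}},
\end{equation}
with
\begin{align}
b_{mn}&=\frac{n\dot T_mT_n+mT_m\dot T_n}{m+n}, & b_{m,-m}&=\dot T_m^2+m^2t^2T_m^2+T_m\dot T_m,\nonumber\\
c_{mn}&=\frac{n\ov{\dot T_m}T_n-m\ov{T_m}\dot T_n}{n-m}, & c_{mm}&=|\dot T_m|^2+m^2t^2|T_m|^2+{\rm Re}\,\ov{T_m}\dot T_m .\label{bc}
\end{align}

{\bf Bounds on the kernels.} The function $u$ has no positive zeros. Its standard asymptotics \cite[\S\S10.8, 10.17]{DLMF} give
\begin{equation}\label{ubound}
|u(x)|\asymp\ln(2+1/x)\ang x^{-1/2},\qquad |w(x)|\le C\ang x^{1/2}.
\end{equation}
So $|T_n|\le C\ell\ang{nt}^{-1/2}$ and $|\dot T_n|\le C\ang{nt}^{1/2}$ for all $n$. Since $\ang{mt}/\ang{nt}\le\ang{m\pm n}$, we obtain
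\begin{equation}\label{crude}
|b_{mn}|\le C\ell^2\ang m\ang{m+n},\qquad |c_{mn}|\le C\ell^2\ang m\ang{m-n}.
\end{equation}

The kernel $b$ obeys a much better bound at large $m$. Let $k=m+n$ and $|m|>2|k|$, and put $x=|m|t$, $y=|n|t$. Then $mn<0$ and $\frac12\le y/x\le\frac32$. With $\beta=u'/u$,
\begin{equation}\label{bxy}
b_{mn}=\frac{xu(x)w(y)-yw(x)u(y)}{x-y}=-xy\,u(x)u(y)\,\frac{\beta(x)-\beta(y)}{x-y}.
\end{equation}
By the Riccati equation $\beta'=-1-\beta/x-\beta^2$, the limit $y\to x$ is
\begin{equation}\label{S}
S(x):=-x^2u^2\beta'=w^2+x^2u^2+uw ,
\end{equation}
which agrees with $b_{m,-m}$. For large $x$ one has $\beta=-i-1/(2x)+O(x^{-2})$, so the Riccati equation gives $\beta'=O(x^{-2})$. Together with (\ref{ubound}) this shows
\[
|S(x)|\le C\,\Theta(x),\qquad \Theta(x):=\frac{\ln(2+1/x)}{1+x}.
\]
The function $\Theta$ is decreasing and square integrable on $\R_+$. The last quotient in (\ref{bxy}) is the mean of $\beta'$ between $x$ and $y$. On that interval $|zu(z)|\asymp|xu(x)|$ and $\Theta(z)\asymp\Theta(x)$. Therefore
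\begin{equation}\label{fine}
|b_{m,k-m}|\le C\,\Theta(|m|t)\qquad\text{for }|m|>2|k| .
\end{equation}

{\bf Scaling limit of the pair kernel.} Write $\tau=\eta+s$ and $\eps=e^\eta$, with $s$ fixed. Define an isometry $J_\eps$ from Hilbert--Schmidt matrices into $\ell^2(\Z)\otimes L^2(\R)$ by
\[
(J_\eps K)_k(x)=\eps^{-1/2}K_{m,k-m},\qquad m=\lfloor x/\eps\rfloor .
\]

\begin{result}\label{R41}
For real smooth $h$, the expression (\ref{LK}) defines a selfadjoint operator $\sigma(\tau,h)$ whose domain contains $\cD$. Its pair kernel $K$ is Hilbert--Schmidt, and as $\eta\to-\infty$
\begin{equation}\label{Klim}
J_\eps\big(t^{1/2}K\big)\ \longrightarrow\ h_k\,e^{s/2}\,\ov{S(e^s|x|)}\qquad\text{in }\ell^2(\Z)\otimes L^2(\R).
\end{equation}
\end{result}

By (\ref{crude}), the entries with $|m|\le2|k|$ contribute at most $Ct\ell^4\sum_k\ang k^5|h_k|^2$ to $t\|K\|_2^2$. This tends to zero. The remaining entries give a step function that converges almost everywhere to the right hand side of (\ref{Klim}), by (\ref{bxy}). By (\ref{fine}) it is dominated by $C|h_k|\Theta(e^s|x|/2)$. This proves $\|K\|_2<\infty$ and (\ref{Klim}).

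Further, (\ref{crude}) and Schur's test show that $LQ^{-1}$ and $Q^{-1/2}[L,Q]Q^{-1/2}$ are bounded. By Nelson's commutator theorem \cite[Thm.~X.37]{RS}, $L$ is then essentially selfadjoint on finite sequences. Result \ref{RA}(i) of Appendix A supplies the selfadjoint operator.

\subsection{AVD for matrix elements and for long wavelengths}

The kernels $\fb_{mn},\mathfrak c_{mn}$ of $\varsigma$ are built from $\ft_0=T_0$ and, for $n\ne0$,
\[
\ft_n=\fu(|n|t),\qquad \dot\ft_n=\fw,\qquad
\fu(x)=\frac{\sqrt\pi}2-\frac i{\sqrt\pi}\ln\frac{xe^{\gamma_E}}2,\qquad \fw=-\frac i{\sqrt\pi}.
\]
Here $\fb_{m,k-m}$ grows like $\ln|m|$ and is not square summable. We therefore treat $\varsigma$ as a form on $\cD_\infty$. Let $\sigma^\Lambda,\varsigma^\Lambda$ be the operators obtained by keeping only the modes $|m|,|n|\le\Lambda$.

\begin{result}\label{R42}
\begin{itemize}
\item[(i)] For $\Psi,\Psi'\in\cD_\infty$ and every $j\ge0$,
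\[
\sup_\zeta\big|\dd_\zeta^j\ang{\Psi',(\sigma-\varsigma)(\tau,\zeta)\Psi}\big|\le C_j\,\ell^2t^2 .
\]
\item[(ii)] Let $\Lambda=t^{-\alpha}$ with $0<\alpha<1$. For real smooth $h\ne0$ and $0\ne\Psi\in\cD$, as $\tau\to-\infty$,
\[
\big\|(\sigma^\Lambda-\varsigma^\Lambda)(\tau,h)\Psi\big\|\ \asymp\ \tau^2\,t^{\,2-5\alpha/2}.
\]
This tends to zero if and only if $\alpha<4/5$.
\end{itemize}
\end{result}

From (\ref{taylor}) one has $|T_n-\ft_n|+|\dot T_n-\dot\ft_n|\le C\ell t^2\ang n^3$. Inserted into (\ref{bc}) this gives
\begin{equation}\label{diff}
|b_{mn}-\fb_{mn}|+|c_{mn}-\mathfrak c_{mn}|\le C\ell^2t^2\ang m^4\ang n^4 .
\end{equation}
Part (i) follows by summing against the rapidly decaying matrix elements. The rate is that of the classical theorem \cite{IM}.

For (ii), let $K'$ be the pair kernel of $\sigma^\Lambda-\varsigma^\Lambda$. Only finitely many modes are occupied in $\Psi$, so by (\ref{diff}) the $\dG$ and $A$ terms contribute $O(\ell^2t^2)$. By (\ref{Abound}) below, $\|A^*(K')\Psi\|\asymp\|K'\|_2$. The entries with $|m|\le2|k|$ contribute $O(\ell^2t^2)$ to this norm, again by (\ref{diff}).

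For the other entries we use that the numerator of the first expression in (\ref{bxy}) vanishes at $y=x$. So $b_{mn}$ and $\fb_{mn}$ are the means, over $z$ between $x$ and $y$, of
\[
xz\,u(x)u(z)+w(x)u(z)+w(x)w(z)\qquad\text{and}\qquad \fw\,\fu(z)+\fw^2,
\]
respectively. For small $x$ one has $u=\fu+O(x^2|\ln x|)$ and $w=\fw-\frac12x^2\fu+O(x^2)$. Hence
\[
b_{mn}-\fb_{mn}=-\frac{xy}{2\pi}\ln^2x+O(x^2|\ln x|).
\]
Since $t\le x\le t^{1-\alpha}$, we have $|\ln x|\asymp\ell$. Thus $|b_{mn}-\fb_{mn}|\asymp m^2t^2\ell^2$, uniformly in $k$. Summation gives $\|K'\|_2^2\asymp\Lambda^5t^4\ell^4$, where a single $k$ with $h_k\ne0$ suffices for the lower bound. This dominates the other contributions and proves (ii).

\subsection{Thermal white noise at the Big Bang}

According to (\ref{Klim}), the fluctuations of the full $\sigma$ come from pairs of modes with $|n|\sim1/t$, that is, from horizon sized wavelengths. There are of order $1/t$ such pairs, which suggests a central limit theorem. We use the notion of convergence of Goderis, Verbeure and Vets \cite{GVV}, which controls ordered products of exponentials. The derivation adapts the method of a differential equation for the characteristic function \cite{Tikh}.

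Fix real smooth $h^1,\dots,h^r$ and real $s_1,\dots,s_r$. With $\tau_j=\eta+s_j$ put
\[
X_j=e^{\tau_j/2}\sigma(\tau_j,h^j)=\dG(L_j)+A(K_j)+A^*(K_j),
\]
so that $L_j,K_j$ include the factor $e^{\tau_j/2}$. By (\ref{Klim}), as $\eta\to-\infty$,
\begin{equation}\label{cov}
\ang{X_i\Omega,X_j\Omega}=\tfrac12\ang{K_i,K_j}_2\ \longrightarrow\ \gamma_{ij}:=\cK(s_i-s_j)\int\frac{d\zeta}{2\pi}h^ih^j,
\end{equation}
where
\begin{equation}\label{cK}
\cK(s)=e^{s/2}\int_0^\infty\!dx\,S(e^sx)\,\ov{S(x)} .
\end{equation}
Appendix B shows that this is the function in (\ref{rho}).

\begin{result}\label{R43}
In the weak operator topology on $\cF$,
\begin{equation}\label{clt}
\lim_{\eta\to-\infty}e^{iX_1}\cdots e^{iX_r}=\exp\Big(-\frac12\sum_j\gamma_{jj}-\sum_{i<j}\gamma_{ij}\Big)\,\mathbf 1 .
\end{equation}
In particular, in every normal state the probability distribution of $e^{\tau/2}\sigma(\tau,h)$ converges to the centered Gaussian with variance $\cK(0)\int\frac{d\zeta}{2\pi}h^2$.
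\end{result}

The right hand side of (\ref{clt}) is the expectation of the same product for the Gaussian field $\xi$ of (\ref{rho}). The obstacle to a proof is the term $\dG(L_j)$. For nonconstant $h^j$ its entries at $|m|\sim1/\eps$ are of size $\eps^{-1/2}$, so it is large on each of the relevant quanta. We show first that this large part cancels between the two members of a pair.

{\bf Cancellation on pairs.} Let $(g_p)$ be a finite sequence, let $\chi\in C_c^\infty(\R\setminus\{0\})$ be even, and define the finite symmetric matrix
\begin{equation}\label{G}
G_{mn}=\eps^{1/2}g_{m+n}\,\chi\big(\eps(m-n)/2\big).
\end{equation}
Then $J_\eps G\to g\otimes\chi$, and the operator norm of $G$ is $O(\eps^{1/2})$ by Schur's test. We claim that the unscaled matrix $L$ of (\ref{LK}), at $\tau=\eta+s$, obeys
\begin{equation}\label{key}
\|LG+GL^T\|_2=O(1)\qquad\text{as }\eps\to0 .
\end{equation}

By linearity we may take $g$ to be the unit vector at a single $p$. Write $L=\sum_kh_kL^{(k)}$, where $L^{(k)}$ has the entries $c_{m,m-k}$ on the diagonal $m-n=k$. The matrix $L^{(k)}G+GL^{(k)T}$ is supported on $m+n=p+k$. Its entries there are
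\begin{equation}\label{entry}
\eps^{1/2}\big[c_{m,m-k}\,\chi_-+c_{n,n-k}\,\chi_+\big],\qquad \chi_\pm=\chi\big(\eps(m-n\pm k)/2\big),
\end{equation}
and $O(1/\eps)$ of them are nonzero. Its Hilbert--Schmidt norm is thus at most a constant times the supremum of the square bracket.

For $|k|>\eps^{-1/2}$, the bound (\ref{crude}) shows that the bracket is at most $C\ell^2(\eps^{-1}+|k|)|k|\le C|k|^4$.

Now let $|k|\le\eps^{-1/2}$. For a nonzero entry, the numbers $\eps m$, $\eps(m-k)$, $-\eps n$, $-\eps(n-k)$ all lie within $O(\eps^{1/2})$ of one point of ${\rm supp}\,\chi$. So $m$ and $m-k$ have the same sign, and $x=|m|t$, $y=|m-k|t$ stay in a fixed compact subset of $(0,\infty)$. For $k=0$ the bracket is then bounded by (\ref{bc}). For $k\neq0$,
\[
c_{m,m-k}=\frac{E(y)}{y-x},\qquad E(y)=y\,\ov{w(x)}u(y)-x\,\ov{u(x)}w(y).
\]
The Wronskian in (\ref{uw}) gives $E(x)=ix$, and $E'$ is bounded. Hence $c_{m,m-k}=-im/k+O(1)$, and likewise $c_{n,n-k}=-in/k+O(1)$. The bracket becomes
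\[
-\frac ik\big[(p+k)\chi_++m(\chi_--\chi_+)\big]+O(1).
\]
This is bounded uniformly in $k$, because $m=O(1/\eps)$ and $|\chi_--\chi_+|\le C\eps|k|$. Altogether the left hand side of (\ref{key}) is at most $C\sum_k|h_k|\ang k^4$, which proves the claim.

{\bf Differential equation for the characteristic function.} The operators in (\ref{clt}) are unitary, so it suffices to take matrix elements between $\Psi',\Psi\in\cD$. Set
\[
Z(\lambda)=\ang{\Psi',e^{i\lambda X_1}U\Psi},\qquad U=e^{iX_2}\cdots e^{iX_r},\qquad 0\le\lambda\le1 .
\]
Then $Z'(\lambda)=i\ang{X_1\Psi',e^{i\lambda X_1}U\Psi}$. Only finitely many modes are occupied in $\Psi'$. By (\ref{crude}), the vectors $\dG(L_1)\Psi'$ and $A(K_1)\Psi'$ therefore have norm $O(\eps^{1/2}\eta^2)$.

Given $\delta>0$, use (\ref{Klim}) to choose $g,\chi$ with $\limsup\|K_1-G\|_2\le\delta$. Then
\[
Z'(\lambda)=i\ang{\Psi',A(G)\,e^{i\lambda X_1}U\Psi}+O(\delta)+o(1).
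\]
The constant in $O(\delta)$ does not depend on $g,\chi$, and all errors are uniform in $\lambda$.

We move $A(G)$ to the right through the $r$ exponentials, using Result \ref{RA}(iii). The norms $\|K_j\|_2$ stay bounded. By Result \ref{RA}(ii), the number operator then stays bounded on all intermediate vectors. Further,
\[
\|K_j\|_2\|G\|+\|L_jG+GL_j^T\|_2=O(\eps^{1/2})
\]
by (\ref{key}). So passing $e^{iX_j}$ produces the scalar $\frac i2\ang{G,K_j}_2=i\gamma_{1j}+O(\delta)+o(1)$, up to an error $O(\eps^{1/2})$. For $j=1$ the scalar carries an extra factor $\lambda$. Finally $A(G)\Psi=0$ for small $\eps$, since $G$ involves only modes with $|m|\asymp1/\eps$.

As $Z$ does not depend on $\delta$, we conclude that
\[
Z'(\lambda)=-\Big(\lambda\gamma_{11}+\sum_{j>1}\gamma_{1j}\Big)Z(\lambda)+o(1),
\]
uniformly on $[0,1]$. Integration gives $Z(1)=\exp(-\frac12\gamma_{11}-\sum_{j>1}\gamma_{1j})Z(0)+o(1)$, and (\ref{clt}) follows by induction on $r$.

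Weak convergence of uniformly bounded operators implies convergence of their expectations in every density matrix. L\'evy's continuity theorem then gives the last assertion of Result \ref{R43}.

Remarks.

(i) {\it No renormalization restores operator AVD.} The variance of a probability measure is lower semicontinuous under weak convergence. For every unit vector $\Psi\in\cF$ and every real function $c(\tau)$ we therefore have
\begin{equation}\label{nogo}
\liminf_{\tau\to-\infty}\ e^{\tau}\big\|[\sigma(\tau,h)-c(\tau)]\Psi\big\|^2\ \ge\ \cK(0)\int\frac{d\zeta}{2\pi}h^2 ,
\end{equation}
where the norm is infinite outside the domain. Here $\cK(0)=\int_0^\infty|S|^2dx>0$. By (\ref{cov}), equality holds for $\Psi=\Omega$ and $c=0$. Any operator solution of the VD equations is affine in $\tau$, so it grows at most like $|\tau|$ on a vector in its domain. Subtracting it leaves (\ref{nogo}) unchanged. This also covers a change of the integration constant.

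(ii) {\it The noise is independent of the VD data.} The limit (\ref{clt}) is a multiple of the identity. Expectations therefore factorize in the limit when any fixed bounded operator is inserted on the left or right, for instance an exponential of $\vp$ or $\dot\vp$.

(iii) {\it The constraint does not remove it.} The physical Hilbert space is the kernel of $:\!C_0\!:$, a closed subspace of $\cF$ containing $\Omega$ \cite{Pierri,Torre}. Result \ref{R43} thus covers all physical states. The spatial mean $\sigma(\tau,1)$ commutes with the constraint and already shows the effect.

(iv) {\it The limit is thermal.} From (\ref{rho}), $\varrho(-\nu)=e^{-2\pi\nu}\varrho(\nu)$. This is the KMS condition for translations in $\tau$ at temperature $1/2\pi$. In particular $\xi$ does not commute with itself at unequal times. The value is the Gibbons--Hawking temperature \cite{GH} of the auxiliary de Sitter space on which $\sqrt t\,\phi$ propagates, see \cite[Sect.~4.1]{NS}.

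\section{Conclusions}

The two halves of the Isenberg--Moncrief theorem behave differently under quantization. For the Gowdy scalar, AVD holds as an operator statement in every distributional state, and (\ref{local}) reconstructs all correlators from the VD ones. For the conformal factor it holds for matrix elements, and as an operator statement under a cutoff $t^{-\alpha}$ with $\alpha<4/5$. The full operator is instead dominated by the modes that are just leaving the horizon. They produce a state independent noise of amplitude $t^{-1/2}$, whose law is given by (\ref{rho}). A truncation to finitely many modes cannot detect it.

Our results on $\sigma$ refer to the Fock representation of the reduced phase space, and they concern $\sigma$ itself rather than a renormalized exponential $e^\sigma$. The unpolarized system is not treated here. In that case quadratic expressions of the kind studied in Section 4 enter the evolution equations of the basic fields. Whether quantum AVD then survives even for those fields remains open.

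\appendix

\section{Quadratic operators on Fock space}

Let $N$ be the number operator and $\hat N=N+1$. For symmetric Hilbert--Schmidt matrices $K,G$ the canonical commutation relations give
\begin{equation}\label{comm1}
[A(G),A^*(K)]=\tfrac12\ang{G,K}_2+\dG(K\bar G).
\end{equation}
Since $K\bar K=KK^\dagger\ge0$, this implies the first of the standard bounds
\begin{equation}\label{Abound}
\tfrac1{\sqrt2}\|K\|_2\|\Psi\|\le\|A^*(K)\Psi\|\le\|K\|_2\|\hat N\Psi\|,\qquad
\|A(K)\Psi\|\le\|K\|_2\|\hat N\Psi\| .
\end{equation}
Let $L$ be selfadjoint on $\ell^2(\Z)$, with the finite sequences in its domain. Put $B=A(K)+A^*(K)$. We consider $X=\dG(L)+B$ on the space $\mathcal C$ of vectors in ${\rm Dom}\,\dG(L)$ with bounded particle number.

\begin{result}\label{RA}
\begin{itemize}
\item[(i)] $X$ is essentially selfadjoint on $\mathcal C$.
\item[(ii)] For $\Psi\in{\rm Dom}\,N$ one has $\|\hat Ne^{i\lambda X}\Psi\|\le e^{4|\lambda|\|K\|_2}\|\hat N\Psi\|$.
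\item[(iii)] For a finite symmetric matrix $G$, $|\lambda|\le1$ and $\Psi\in{\rm Dom}\,N$,
\begin{multline*}
\Big\|A(G)e^{i\lambda X}\Psi-e^{i\lambda X}\Big(A(G)+\frac{i\lambda}2\ang{G,K}_2\Big)\Psi\Big\|\\
\le e^{4\|K\|_2}\big(\|K\|_2\|G\|+\|LG+GL^T\|_2\big)\|\hat N\Psi\| .
\end{multline*}
\end{itemize}
\end{result}

Part (i) is known \cite[Thm.~3.13]{BD}. We recall the argument, which goes back to Carleman and Berezin. Suppose $X^*\Psi=\pm i\Psi$. The $j$-particle components $\Psi_j$ then lie in ${\rm Dom}\,\dG(L)$ and satisfy
\[
\dG(L)\Psi_j+A^*(K)\Psi_{j-2}+A(K)\Psi_{j+2}=\pm i\Psi_j .
\]
Take the inner product with $\Psi_j$, sum over $j\le r$, and keep the imaginary part. This gives
\[
\frac1{r+1}\sum_{j\le r}\|\Psi_j\|^2\le\|K\|_2\big(\|\Psi_{r-1}\|\|\Psi_{r+1}\|+\|\Psi_r\|\|\Psi_{r+2}\|\big).
\]
The right hand side is summable in $r$, which forces $\Psi=0$.

For (ii) and (iii) we use Duhamel's formula
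\begin{equation}\label{duh}
Ye^{i\lambda X}=e^{i\lambda X}Y+i\int_0^\lambda\!d\lambda'\,e^{i(\lambda-\lambda')X}[Y,X]e^{i\lambda'X}.
\end{equation}
It is valid for bounded $Y$ that preserve the core $\mathcal C$ and have a bounded commutator with $X$ there. Let $P_\kappa=(1+\kappa\hat N)^{-1}$ with $0<\kappa\le1$.

First take $Y=\hat NP_\kappa$. It commutes with $\dG(L)$. Applying (\ref{Abound}) in each $j$-particle sector gives $\|[Y,B]\Psi\|\le4\|K\|_2\|Y\Psi\|$. Gronwall's inequality and the monotone limit $\kappa\to0$ prove (ii).

Next take $Y=A(G)P_\kappa$. As a two-particle vector, $G$ lies in the domain of $\dG(L)$. Hence $A(G)$ preserves $\mathcal C$, and $[A(G),\dG(L)]=A(LG+GL^T)$ there. With (\ref{comm1}),
\[
[Y,X]=\Big(\tfrac12\ang{G,K}_2+\dG(K\bar G)+A(LG+GL^T)\Big)P_\kappa+A(G)[P_\kappa,B].
\]
On the $j$-particle sector the last term has norm at most $C\kappa(j+1)^2/(1+\kappa(j+1))^2$. It is therefore bounded relative to $\hat N$, uniformly in $\kappa$, and tends to zero on ${\rm Dom}\,N$. By (ii) and dominated convergence we may let $\kappa\to0$ in (\ref{duh}). Part (iii) now follows from (ii), (\ref{Abound}) and $\|\dG(K\bar G)\Psi\|\le\|K\|_2\|G\|\|N\Psi\|$.

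\section{Spectral density of the limit field}

The function (\ref{cK}) is the autocorrelation of $s\mapsto e^{s/2}S(e^s)$. By Plancherel's theorem it has the Fourier representation in (\ref{rho}), with
\[
\varrho(\nu)=\big|\widehat S(\tfrac12+i\nu)\big|^2,\qquad \widehat S(z)=\int_0^\infty\!dx\,x^{z-1}S(x),\qquad 0<{\rm Re}\,z<1 .
\]
The Hankel asymptotics used after (\ref{S}) are uniform for $-\pi/2\le\arg x\le0$. In this sector $S$ is holomorphic, $O(1/|x|)$ at infinity and logarithmically bounded at zero. We may therefore rotate the contour to $x=-iy$, where $u(-iy)=iK_0(y)/\sqrt\pi$ and $K_0$ is the modified Bessel function.

With $\vartheta=x\dd_x=y\dd_y$, equations (\ref{uw}) and (\ref{S}) give $S=(\frac12\vartheta^2+\frac12\vartheta+2x^2)u^2$. Thus
\[
S(-iy)=-\frac1\pi\Big(\frac12\vartheta^2+\frac12\vartheta-2y^2\Big)K_0(y)^2 .
\]
We use the integral \cite[6.576.4]{GR}
\[
M(z)=\int_0^\infty\!dy\,y^{z-1}K_0(y)^2=2^{z-3}\frac{\Gamma(z/2)^4}{\Gamma(z)},\qquad M(z+2)=\frac{z^3}{4(z+1)}M(z).
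\]
Under the Mellin transform $\vartheta$ acts as $-z$, so
\[
\widehat S(z)=-\frac{e^{-i\pi z/2}}\pi\Big(\frac{z^2-z}2-\frac{z^3}{2(z+1)}\Big)M(z)
=e^{-i\pi z/2}\,\frac{z\,M(z)}{2\pi(z+1)} .
\]
At $z=\frac12+i\nu$ one has $|e^{-i\pi z/2}|^2=e^{\pi\nu}$, $|2^{z-3}|^2=1/32$ and $|\Gamma(z)|^2=\pi/\cosh\pi\nu$. Taking the squared modulus gives (\ref{rho}).

\end{document}
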